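# A short proof of the chandelier theorem for restricted frame graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalopin, Esperet, Li and Ossona de Mendez determined which connected triangle-free graphs without a full star-cutset have a subdivision that is a restricted frame graph. We give a short, self-contained proof. Sort the frames by their right sides; then the last frame that meets a later one lies on every cycle. The argument uses only one of the four axioms of restricted frame graphs. It also gives a geometry-free proof of the resulting counterexamples to Scott's conjecture.

## 1. Introduction

Graphs are finite and simple. We write $N(v)$ for the neighbourhood of $v$, and $N[v]=N(v)\cup\{v\}$. A connected graph $G$ has *no full star-cutset* if $G-N[v]$ is connected (possibly empty) for every vertex $v$. Every graph is a subdivision of itself.

A *chandelier* is obtained from a tree $T$ with at least two vertices by adding a vertex, the *pivot*, adjacent to exactly the leaves of $T$. It is *luxury* if, in $T$, the neighbour of every leaf has degree two.

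A *frame* is the boundary of a *box* $[\ell,r]\times[b,t]$, where $\ell<r$ and $b<t$. A *restricted frame graph* is the intersection graph of a family of frames such that:

- **(R1)** no corner of a frame lies on another frame;
- **(R2)** the left side of a frame meets no other frame;
- **(R3)** if the right side of a frame meets another frame, it meets both its top and its bottom;
- **(R4)** if two frames meet, no frame lies in the intersection of their boxes.

The main theorem of [2] is the following.

**Theorem 1** ([2, Theorem 3.3]). *Let $H$ be a connected triangle-free graph with no full star-cutset, and let $H^*$ be a subdivision of $H$. Then $H^*$ is a restricted frame graph if and only if $H$ is a path on at most four vertices or a luxury chandelier.*

### Previous work

The original proof is the only proof of the full theorem that I know. It shows that every induced cycle has a "big vertex", and that the big vertices of all cycles form a clique. It then treats the cases of one and two big vertices separately, using (R4) for the second. Subdivisions are handled through an analysis of cut-vertices. The "only if" direction rests on eight auxiliary statements (3.2, 3.5–3.7 and 3.9–3.12 of [2]).

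Pournajafi and Trotignon [7, Theorem 5.5] proved an oriented refinement for Burling graphs, using their theory of graphs derived from trees. Burling graphs form a proper subclass of the triangle-free restricted frame graphs [6], so that result does not cover Theorem 1.

### What is new

We replace the big vertices by one linear order on the vertex set.

**Definition.** A linear order $<$ on $V(G)$ is *nested* if, whenever $x<w<y$ and $y$ is adjacent to both $x$ and $w$, the vertices $x$ and $w$ are non-adjacent and the whole component of $G-N[w]$ containing $x$ precedes $w$.

A graph with a nested order is triangle-free, and the order stays nested on induced subgraphs. This notion has three benefits.

1. The order directly identifies a vertex lying on all cycles (Lemma 3). We need no big vertices, no comparison of different cycles, and no distinction between one and two big vertices. The cut-vertex analysis is also avoided (Lemma 4).
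2. The "only if" direction holds whenever $H^*$ has a nested order. In particular, **Theorem 1 remains true for frames that satisfy only (R2)**.
3. Burling's construction carries a natural nested order, so the application to Scott's conjecture needs no geometry (Section 4).

Sections 2 and 3 prove Theorem 1 in full, without using any result from the literature.

Several ingredients are known. The two containment observations in Lemma 2 correspond to an axiom of Burling sets [6, 8] and to the Path Corollary of [2]. The Cycle Lemma of [2] selects the rightmost crossing within a single cycle, and our vertex is its global counterpart. Lemma 4(b) is an instance of an observation of Chvátal [3]. Section 3 gives coordinates for the drawing in [2].

## 2. Necessity

**Lemma 2.** *A triangle-free intersection graph $G$ of frames satisfying (R2) has a nested order.*

*Proof.* Let $v$ have frame $F_v$ and box $B_v=[\ell_v,r_v]\times J_v$. Order the vertices by increasing $r_v$, breaking ties by increasing $\ell_v$ and then arbitrarily. "Inside" will mean "in the interior of".

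Let $uv$ be an edge with $\ell_u\le \ell_v$. Sliding a point of $F_u\cap F_v$ to the left shows that the left side of $F_v$ meets $B_u$. By (R2), this side lies inside $B_u$. Since $F_v$ does not lie inside $B_u$, we get $\ell_u<\ell_v$ and $r_u\le r_v$, so $u<v$. Thus the left side of a frame lies inside the box of each earlier neighbour.

Now let $x<w<y$, with $y$ adjacent to $x$ and $w$. Both $B_x$ and $B_w$ contain the left side of $F_y$, and their boundaries are disjoint because $G$ is triangle-free. So one box lies inside the other. As $r_x\le r_w$, it is $B_x$ that lies inside $B_w$.

The frames of the component of $G-N[w]$ containing $x$ have a connected union that avoids $F_w$. Hence they all lie inside $B_w$, and their vertices precede $w$. ∎

The next lemma is the heart of the proof.

**Lemma 3.** *If a connected graph $G$ has a nested order and no full star-cutset, then some vertex lies on every cycle of $G$.*

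*Proof.* Let $C$ be any cycle, let $y$ be its last vertex, and let $x<w$ be the neighbours of $y$ on $C$. Since $G-N[w]$ is connected, all of it precedes $w$. So the vertices after $w$ are adjacent to $w$, and hence pairwise non-adjacent. Therefore $w$ is *the last vertex of $G$ that has a later neighbour*. This description does not depend on $C$. ∎

The rest involves neither frames nor orders.

**Lemma 4.** *Let $H$ be connected and triangle-free, with no full star-cutset, and not a path on at most four vertices. Then:*

- **(a)** *$H$ has minimum degree at least two;*
- **(b)** *$H-S$ is connected whenever $a\in S\subseteq N[a]$;*
- **(c)** *no subdivision of $H$ has a full star-cutset.*

*Proof.* (a) Otherwise, as $H$ is connected and has at least three vertices, there is a path $xab$ in which $x$ has degree one. Then $x$ is isolated in the connected graph $H-N[b]$, so $V(H)=N[b]\cup\{x\}$. The vertex set of the connected graph $H-N[a]$ is therefore the stable set $N(b)\setminus\{a\}$, which thus has at most one element. So $H$ is a path on three or four vertices, a contradiction.

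(b) By (a) and triangle-freeness, every neighbour of $a$ has a neighbour in the connected graph $H-N[a]$.

(c) Subdividing preserves connectedness, triangle-freeness and (a). By induction, it suffices to consider the graph $H'$ obtained by subdividing one edge $ab$ with one vertex $s$. Let $u\in V(H')$.

If $u$ is $a$, $b$ or $s$, then $H'-N_{H'}[u]=H-S$, where $S$ is $N_H[a]\setminus\{b\}$, $N_H[b]\setminus\{a\}$ or $\{a,b\}$, respectively. This graph is connected by (b). Any other $u$ is non-adjacent to one of $a,b$, say $a$. Contracting the edge $as$ then turns $H'-N_{H'}[u]$ into the connected graph $H-N_H[u]$. ∎

**Proof of Theorem 1, "only if".** Suppose that $H$ is not a path on at most four vertices. By Lemma 2, $H^*$ has a nested order. By Lemmas 4(c) and 3, some vertex $p$ lies on all cycles of $H^*$. If $p$ subdivides an edge of $H$, replace it by an end of that edge. From now on we work in $H$.

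The graph $T=H-p$ is a forest, and by Lemma 4(b) it is a tree. By Lemma 4(a), every leaf of $T$ is adjacent to $p$.

Conversely, let $x\in N(p)$. By triangle-freeness, all neighbours of $x$ in $T$ lie in $H-N[p]$, which is a connected subgraph of $T-x$. Since $T$ is a tree, $x$ has at most one such neighbour. By Lemma 4(a) it has exactly one, say $z$. Thus $x$ is a leaf, and $H$ is a chandelier.

Finally, $T-\{x,z\}=H-N[x]$ is connected, so $z$ has degree at most two in $T$. Since $z\notin N(p)$, it is not a leaf. Hence the chandelier is luxury. ∎

## 3. Sufficiency

A subdivision of a luxury chandelier is a chandelier whose tree has at least three vertices. Every path is an induced subgraph of such a chandelier, namely a long cycle. Deleting frames preserves (R1)–(R4). So it suffices to represent a chandelier with pivot $p$ and tree $T$ on $n\ge3$ vertices.

Root $T$ at a non-leaf, let $d(v)$ be the depth of $v$, and put $m=2n+2$. Choose closed intervals $J_v\subset(0,1)$ of positive length, so that the children of each vertex $v$ have pairwise disjoint intervals in the interior of $J_v$. Set

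$$
B_v=\begin{cases}
[2d(v),\,2d(v)+3]\times J_v & \text{if $v$ is a non-leaf of $T$},\\
[2d(v),\,m+1]\times J_v & \text{if $v$ is a leaf of $T$},\\
[-1,\,m]\times[0,1] & \text{if $v=p$}.
\end{cases}
$$

Two boxes of $T$ are disjoint unless they belong to a parent and its child: the vertical intervals force one vertex to be an ancestor of the other, and the horizontal intervals then force consecutive depths. The non-leaf boxes lie inside $B_p$.

The remaining pairs are (parent, child) and (pivot, leaf), which are exactly the edges. In each, the second frame has its left side inside the first box and passes out through the right side of that box. So the intersection graph is correct, and (R1)–(R3) hold.

For (R4), the boxes of a parent and its child intersect in a box of width $1$, whereas every frame has width at least $3$. For a leaf $v$, the only frame whose vertical interval is contained in $J_v$ is that of $v$, and it does not lie in $B_p$. This completes the proof of Theorem 1. ∎

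## 4. Scott's conjecture without geometry

Scott [9] conjectured that, for every graph $H$, the graphs with no induced subdivision of $H$ have chromatic number bounded by a function of their clique number. Pawlik et al. [5] disproved this. In [2], further counterexamples are deduced from Theorem 1 and the frame representation [4] of Burling's graphs [1]. We can instead check directly that Burling's graphs have nested orders. The construction and colouring argument below are the standard ones [1, 5].

**Proposition 5.** *There are graphs with nested orders and arbitrarily large chromatic number.*

*Proof.* For each $k\ge1$ we construct a graph $G$ with a nested order and a stable set $P$ of *probes* such that:

- the probes come after all other vertices;
- every proper colouring of $G-P$ uses at least $k$ colours on the neighbourhood of some probe.

For $k=1$, take an edge whose later end is the probe.

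Given $(G,P)$, take the disjoint union of $G-P$ and one copy $G_p$ of $G$ for each $p\in P$. Call these graphs the *pieces*. For each $p\in P$ and each probe $q$ of $G_p$, add two new vertices with neighbourhoods

$$N_G(p)\cup N_{G_p}(q)\qquad\text{and}\qquad N_G(p)\cup\{q\}.$$

The new vertices are the probes of the resulting graph $G'$. Order the copies $G_p$ one after another, then $G-P$, then the new probes. Keep the old order within each piece.

*Colouring.* In a proper colouring of the pieces, some $N_G(p)$ receives at least $k$ colours. So does $N_{G_p}(q)$ for some probe $q$ of $G_p$. If these two colour sets differ, the first new probe for $(p,q)$ sees at least $k+1$ colours. If they are equal, the second does.

*The order is nested.* Let $x<w<y$, with $y$ adjacent to $x$ and $w$. Neither $x$ nor $w$ is a new probe.

Suppose that $x$ and $w$ lie in different pieces. Then they are non-adjacent and $y$ is a new probe, so $x\in V(G_p)$ and $w\in N_G(p)$ for some $p$. Every new probe with a neighbour in $G_p$ is adjacent to $w$. Hence the component of $G'-N[w]$ containing $x$ stays within $G_p$, which precedes $w$.

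Suppose that they lie in the same piece, which we identify with $G$ or $G-P$. The neighbourhood of a new probe within this piece is empty, a single vertex of $P$, or $N_G(t)$ for some $t\in P$. So $x$ and $w$ already have a common later neighbour in $G$. They are therefore non-adjacent, $w\notin P$, and the component $D$ of $G-N_G[w]$ containing $x$ precedes $w$. In particular $D\cap P=\emptyset$, so every $t\in P$ with a neighbour in $D$ is adjacent to $w$. The same then holds for the new probes. Thus $D$ is also a component of $G'-N[w]$. ∎

**Corollary 6** ([2]). *Let $H$ be connected and triangle-free, with no full star-cutset, and neither a path on at most four vertices nor a luxury chandelier. Then every subdivision of $H$ is a counterexample to Scott's conjecture. In particular, so is every graph obtained*

1. *from $K_4$ by subdividing every edge at least once, or*
2. *from a 2-connected loopless multigraph $M$, in which no vertex lies on all cycles, by subdividing every edge at least twice.*

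*Proof.* By Section 2, no subdivision of $H$ has a nested order. So none is an induced subgraph of the triangle-free graphs of Proposition 5.

For (1), let $H$ be $K_4$ with every edge subdivided exactly once. Deleting a closed neighbourhood leaves a 6-cycle or a tree.

For (2), let $H$ be $M$ with every edge subdivided exactly twice. A closed neighbourhood contains exactly one vertex $a$ of $M$. Deleting it leaves a subdivision of the connected multigraph $M-a$ with some pendant paths.

In both cases, $H$ is connected and triangle-free and has no full star-cutset. No vertex lies on all its cycles, so it is neither a path nor a chandelier. ∎
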